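\documentclass[12pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,cite}

\newcommand{\SU}[1]{\ensuremath{\mathrm{SU}(#1)}}
\newcommand{\SO}[1]{\ensuremath{\mathrm{SO}(#1)}}
\newcommand{\Spin}[1]{\ensuremath{\mathrm{Spin}(#1)}}
\newcommand{\U}[1]{\ensuremath{\mathrm{U}(#1)}}
\newcommand{\Z}[1]{\ensuremath{\mathbb{Z}_{#1}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\qW}{q_\mathscr{W}}
\newcommand{\qhu}{q_{H_u}}
\newcommand{\qhd}{q_{H_d}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\ten}{\boldsymbol{10}}
\newcommand{\fb}{\overline{\boldsymbol{5}}}
\newcommand{\ngr}{n_\mathrm{grav}}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\title{\bf The $\boldsymbol{\mu}$ term and the quantization of hypercharge}
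\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five discrete $R$ symmetries, of orders 4, 6, 8, 12 and 24, are commonly
regarded as the anomaly--free, \SU5 compatible ways to forbid the $\mu$ term
and $R$ parity violation while allowing Majorana neutrino masses. To single out
$\Z4^R$ one has so far had to postulate \SO{10} relations or the
Giudice--Masiero mechanism. We show that neither postulate is needed if the
gauge group is the subgroup $\mathrm{S}(\U3\times\U2)$ of \SU5. Minimal
hypercharge flux then sharpens the known anomaly condition
$24\,q_\theta=0\bmod M$ to $4\,q_\theta=0\bmod M$. For every finite group that
commutes with \SU5 on matter and has universal anomalies, including
non--Abelian and family--dependent ones, the superpotential can only change
sign and $H_u\,H_d$ is invariant. The Giudice--Masiero charges are thus a
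consequence of anomaly freedom. We further find that (i) without any \SU5
relations among the charges, a symmetry that allows the Yukawa couplings and
forbids $\mu$ must still be an $R$ symmetry; (ii) the family--independent \SU5
solutions consist of exactly two symmetries for each positive integer $N$, of
which only $\Z4^R$ allows the Weinberg operator; (iii) with one axion and three
right--handed neutrinos all these solutions are free of Dai--Freed anomalies.
We also determine which fractional electric charges the gauge group must admit
in order to rescue $\Z6^R$, $\Z8^R$, $\Z{12}^R$ or $\Z{24}^R$.
\end{abstract}

\newpage

\section{Motivation}

Gauge invariance allows the minimal supersymmetric standard model (MSSM) to
have a Higgs mass term $\mu\,H_u\,H_d$ of arbitrary size, as well as operators
that make the proton decay too fast. Discrete symmetries can remove these
terms. If such a symmetry is to be gauged, it has to be anomaly--free, possibly
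with the help of a Green--Schwarz (GS) axion \cite{Green:1984sg}. Unification
suggests in addition that both the matter charges and the axion couplings
respect \SU5.

These requirements are known to be restrictive. Lee et al.\ \cite{Lee:2011dy}
found that they lead to $\Z{M}^R$ symmetries whose order divides 24, provided
the superspace coordinate has charge $q_\theta=1$. They identified five viable
cases, $M=4,6,8,12,24$. This list remains the standard one, and $\Z{24}^R$ in
particular is used to protect the QCD axion
\cite{Baer:2018avn,Bhattiprolu:2021rrj,Baer:2026}. Chen, Ratz, Staudt and
Vaudrevange \cite{Chen:2012jg} allowed for general $q_\theta$ and added the
\emph{assumption} that $H_u\,H_d$ is neutral, as the Giudice--Masiero mechanism
\cite{Giudice:1988yz} requires. They obtained $q_\theta=M/4$, the uniqueness of
$\Z4^R$ for Majorana neutrinos, and a list of examples for Dirac neutrinos.

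The purpose of this paper is to show that their assumption can be derived. What
we use instead is the global form of the gauge group that comes with \SU5,
i.e.\ the quantization of hypercharge. It yields an anomaly constraint which is
stronger than the one employed so far, and which four of the five standard
symmetries violate. We then determine all family--independent solutions in
closed form, and show that they have no further anomalies.

\section{Giudice--Masiero charges from anomaly freedom}

Our assumptions are collected in Section~\ref{sec:Setting}, and the main result
is derived in Section~\ref{sec:Constraints}. The two subsections after that each
relax one assumption: Section~\ref{sec:Yukawa} the \SU5 relations among the
matter charges, and Section~\ref{sec:Fractional} the global form of the gauge
group. Section~\ref{sec:Discussion} discusses the range of validity.

\subsection{Setting}
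\label{sec:Setting}

We consider the MSSM, possibly with gauge singlets and with heavy states whose
masses respect the symmetry. A finite group $\Gamma$ acts by unitary matrices
on the three generations of each matter field, and by phases on $H_u$, $H_d$
and $\theta$. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The gauge group is the subgroup
 \begin{equation}
  G~=~\mathrm{S}\bigl(\U3\times\U2\bigr)
  ~=~\bigl[\SU3_\mathrm{C}\times\SU2_\mathrm{L}\times\U1_Y\bigr]/\Z6
 \end{equation}
 of \SU5, and every $G$ bundle on a spin manifold is an admissible background.
\item[(A2)] The anomalies of $\Gamma$ vanish or are cancelled by shifts of
 axions, and these axions couple to the standard model field strengths only in
 the \SU5 invariant combination.
\item[(A3)] $\Gamma$ commutes with \SU5 on the matter fields.
\end{enumerate}
(A2) and (A3) are the assumptions of \cite{Lee:2011dy,Chen:2012jg}. (A1)
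requires that no color singlet, however heavy, has fractional electric charge.
This is the case if all states are components of \SU5 representations.

As usual \cite{Araki:2008ek,Chen:2013dpa}, we examine $\Gamma$ one element at a
time. An element $\gamma$ of order $M$ can be diagonalized, and then multiplies
a superfield $\Phi$ by $\e^{2\pi\I\,q_\Phi/M}$ with integer $q_\Phi$. The
fermion in $\Phi$ has charge $q_\Phi-q_\theta$, the gauginos have charge
$q_\theta$, and the superpotential $\W$ has charge $\qW=2q_\theta$. The charges
may depend on the generation $g$.

\subsection{Anomaly constraints}
\label{sec:Constraints}

The mixed anomaly of a discrete symmetry with hypercharge is often discarded,
because the normalization of $Y$ is unknown \cite{Ibanez:1991hv,Banks:1991xj}
or because the coefficient changes when a charge is shifted by $M$
\cite{Byakti:2017igy}. Unification fixes the normalization (cf.\
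\cite{Lee:2011dy,Harigaya:2013vja}). The second problem disappears if one
counts fermion zero modes, whose numbers are integers.

The backgrounds we need are the fractional instantons of $G$, which are well
known \cite{Tong:2017oea,Anber:2021upc}. They have been used to quantize axion
couplings \cite{Choi:2023pdp,Reece:2023iqn,Cordova:2023her}, and it is also
known that the anomaly--free part of the standard model flavor symmetries
depends on the global form of the gauge group (see e.g.\ \cite{Craig:2026}). To
our knowledge, their consequences for anomaly universality and the $\mu$ term
have not been drawn.

\subsubsection{Three integer anomaly coefficients}

A $G$ bundle on a closed spin four--manifold consists of complex vector bundles
$V_3$ and $V_2$, of ranks three and two, such that $V_3\oplus V_2$ is an \SU5
bundle. We define
\begin{equation}\label{eq:ns}
 n_3~=~\int\ch_2(V_3)\;,\qquad n_2~=~\int\ch_2(V_2)\;,\qquad
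 n_Y~=~\frac12\int c_1(V_2)^2\;,
\end{equation}
and denote the Dirac index of a neutral fermion by $\ngr$. All four numbers are
integers, and the \SU5 instanton number is $n_3+n_2$. The indices of the MSSM
fermions are computed in appendix~\ref{app:Indices} and listed in
Table~\ref{tab:Indices}.

\begin{table}[ht]
\centering
$\begin{array}{lll}
 \text{fermion} & \text{bundle} & \text{index}\\ \hline
 Q & V_3\otimes V_2 & 2n_3+3n_2-2n_Y\\
 \Ub & \Lambda^2V_3 & n_3+n_Y\\
 \Eb & \Lambda^2V_2 & n_Y\\
 \Db & V_3^* & n_3\\
 L,\ H_d & V_2^* & n_2\\
 H_u & V_2 & n_2\\
 \text{gluinos} & V_3\otimes V_3^*-1 & 6n_3-2n_Y\\
 \text{winos} & V_2\otimes V_2^*-1 & 4n_2-2n_Y
\end{array}$
\caption{Dirac indices in a $G$ background. The gravitational part, $\ngr$
times the dimension of the representation, is omitted.}
\label{tab:Indices}
\end{table}

Under $\gamma$ the path integral measure acquires the phase
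$\e^{2\pi\I\,\mathcal{A}/M}$, where $\mathcal{A}$ is the sum over all fermions
of charge times index \cite{Fujikawa:1979ay,Araki:2008ek}. From the table,
\begin{equation}\label{eq:A}
 \mathcal{A}~=~C_3\,n_3+C_2\,n_2+C_Y\,n_Y+C_\mathrm{grav}\,\ngr\;,
\end{equation}
with
\begin{subequations}\label{eq:Cs}
\begin{align}
 C_3&~=~\sum_{g=1}^3\left(2q_Q^g+q_{\Ub}^g+q_{\Db}^g\right)-6q_\theta\;,\\
 C_2&~=~\sum_{g=1}^3\left(3q_Q^g+q_L^g\right)+\qhu+\qhd-10q_\theta\;,\\
 C_Y&~=~\sum_{g=1}^3\left(q_{\Ub}^g+q_{\Eb}^g-2q_Q^g\right)-4q_\theta\;.
\end{align}
\end{subequations}
These are integer combinations of the charges, so each of them is unambiguous
modulo $M$.

Fermions with invariant masses do not change the phase. The two members of a
Dirac pair have equal indices and opposite charges. A Majorana fermion has
charge $0$ or $M/2$ and lies in a real representation, whose index on a spin
four--manifold is even.

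\subsubsection{Anomaly universality}

By (A2), the axion shifts contribute a phase
$\exp\{-2\pi\I\,[\delta\,(n_3+n_2)+\delta'\,\ngr]/M\}$ with some real constants
$\delta$ and $\delta'$, however many axions there are. This has to cancel the
phase of the measure in every background.

Ordinary $\SU3_\mathrm{C}$ and $\SU2_\mathrm{L}$ instantons on $S^4$ have
$\ngr=0$ and $(n_3,n_2,n_Y)=(1,0,0)$ or $(0,1,0)$. They give
$C_3=C_2=\delta\bmod M$. A third background lives on $T^2\times T^2$, where
again $\ngr=0$. Let $\alpha$ and $\beta$ be the unit volume forms of the two
tori, and take the sum of five line bundles with field strength
\begin{equation}\label{eq:Background}
 \frac{F}{2\pi}~=~\mathrm{diag}\,(\alpha,\ \beta,\ 0\,;\ -\alpha,\ -\beta)\;.
\end{equation}
The first three entries make up $V_3$ and the last two $V_2$. All fluxes are
integral and the trace vanishes, so this is a $G$ bundle. Since
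$\alpha^2=\beta^2=0$ and $\int\alpha\wedge\beta=1$, it has
\begin{equation}
 (n_3,n_2,n_Y)~=~(0,0,1)\;.
\end{equation}
Its \SU5 instanton number is zero. The axions therefore contribute no phase,
and the measure has to be invariant by itself. Altogether,
\begin{equation}\label{eq:Universality}
 C_3~=~C_2\mod M\qquad\text{and}\qquad C_Y~=~0\mod M\;.
\end{equation}
Conversely, if \eqref{eq:Universality} holds, the choice $\delta=C_3$ and
$\delta'=C_\mathrm{grav}$ cancels \eqref{eq:A} in all $G$ backgrounds.

It is useful to compare this with the conventional treatment. The coefficients
$A_i^R$ of \cite{Lee:2011dy,Chen:2012jg,Chen:2014gua} are related to ours by
\begin{equation}
 2A_3^R~=~C_3\;,\qquad 2A_2^R~=~C_2\;,\qquad
 10A_1^R~=~2C_3+3C_2+6C_Y\;.
\end{equation}
The hypercharge condition imposed there is $10\,(A_1^R-A_3^R)=0\bmod M$; see
\cite[Equation~(2.28b)]{Chen:2014gua}. Given $C_3=C_2\bmod M$, it reads
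\begin{equation}\label{eq:Old}
 6\,C_Y~=~0\mod M\;.
\end{equation}
Equation~\eqref{eq:Universality} removes the factor 6.

\subsubsection{The Higgs bilinear has to be neutral}
\label{sec:Main}

We now use (A3). The fields $Q$, $\Ub$ and $\Eb$ then have common charges
$q_{\ten}^g$, and $\Db$ and $L$ have common charges $q_{\fb}^g$. Matter drops
out of both conditions,
\begin{equation}\label{eq:CsSU5}
 C_Y~=~-4q_\theta\;,\qquad C_2-C_3~=~\qhu+\qhd-4q_\theta\;.
\end{equation}
Whereas \eqref{eq:Old} gives the familiar $24q_\theta=0\bmod M$, we obtain from
\eqref{eq:Universality}
\begin{equation}\label{eq:Main}
 4q_\theta~=~0\mod M\qquad\text{and}\qquad\qhu+\qhd~=~0\mod M\;.
\end{equation}
Since $\gamma$ was arbitrary, this establishes our main result. \emph{Under
(A1)--(A3), every element of $\Gamma$ maps $\W$ to $\pm\W$ and leaves
$H_u\,H_d$ invariant.} We have not assumed that $\Gamma$ is Abelian or
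family--independent, nor anything about Yukawa couplings, neutrino masses or
supersymmetry breaking.

The zero modes show where the number four comes from. In the background
\eqref{eq:Background} they correspond to the fermionic vertex
\begin{equation}
 \bigl(\lambda^\dagger\bigr)^4\,\prod_{g=1}^3
 \bigl(\Ub\,\Eb\,Q^\dagger Q^\dagger\bigr)_g\;,
\end{equation}
where $\lambda^4$ stands for two gluinos and two winos. Each matter factor has
the form $\ten\,\ten\,\ten^\dagger\,\ten^\dagger$ and is neutral. No axion can
compensate the phase of the four gauginos.

By \eqref{eq:Main}, the $\mu$ term is forbidden precisely if some element of
$\Gamma$ reverses the sign of $\W$. For such an element $M$ is divisible by
four and $q_\theta=\pm M/4\bmod M$, where the sign is flipped by passing to the
inverse. Moreover, the terms
\begin{equation}\label{eq:GM}
 K~\supset~\frac{X^\dagger}{M_\mathrm{P}}\,H_u\,H_d+\text{h.c.}
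 \qquad\text{and}\qquad
 \W~\supset~\frac{\W_\mathrm{hid}}{M_\mathrm{P}^2}\,H_u\,H_d
\end{equation}
are always allowed, where $X$ is a neutral field that breaks supersymmetry and
$\W_\mathrm{hid}$ is the hidden sector superpotential. With coefficients of
order one, either term gives $\mu\sim m_{3/2}$. The charge pattern from which
\cite{Chen:2012jg} starts is hence the only possible one.

\subsubsection{Additional light states}

Gauge singlets do not enter \eqref{eq:Cs}. A complete \SU5 multiplet with a
common charge has a gauge index proportional to $n_3+n_2$, and drops out of
\eqref{eq:Universality}. Both relations \eqref{eq:Main} therefore hold in the
presence of any number of such fields. This covers the singlet extensions based
on $\Z8^R$ and $\Z{24}^R$ \cite{Lee:2011dy,Baer:2018avn}.

The relation $4q_\theta=0\bmod M$ is even more robust. The indices of $V_3$ and
$V_2$ do not involve $n_Y$, so it survives the addition of Higgs--like doublets
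and triplets with arbitrary charges. To evade it one needs other split
multiplets. An example is a pair $\Eb'+E'$ of hypercharge $\pm1$ whose
superfield charges add up to $6q_\theta$. If $4q_\theta\neq0\bmod M$, this pair
is massless as long as the symmetry is unbroken.

\subsection{Yukawa couplings and the need for an $\boldsymbol{R}$ symmetry}
\label{sec:Yukawa}

Let us drop (A3), and assume instead that $\Gamma$ allows non--singular Yukawa
matrices for the up quarks, down quarks and charged leptons. Each determinant
has at least one non--vanishing term. Adding the charges of the three couplings
in that term gives
\begin{subequations}
\begin{align}
 \textstyle\sum_g\bigl(q_Q^g+q_{\Ub}^g\bigr)&~=~3\,(\qW-\qhu)\mod M\;,\\
 \textstyle\sum_g\bigl(q_Q^g+q_{\Db}^g\bigr)
 ~=~\sum_g\bigl(q_L^g+q_{\Eb}^g\bigr)&~=~3\,(\qW-\qhd)\mod M\;.
\end{align}
\end{subequations}
Inserting these relations in \eqref{eq:Cs}, we find
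\begin{subequations}
\begin{align}
 C_3&~=~3\qW-3\,(\qhu+\qhd)\mod M\;,\label{eq:C3Yukawa}\\
 C_2+C_Y&~=~-\qW-2\,(\qhu+\qhd)\mod M\;.
\end{align}
\end{subequations}
The left--hand sides agree by \eqref{eq:Universality}, so
\begin{equation}\label{eq:NoSU5}
 \qhu+\qhd~=~4\qW\mod M\;.
\end{equation}
Thus $\gamma$ forbids the $\mu$ term if and only if $3\qW\neq0\bmod M$. In
particular, \emph{under (A1) and (A2), a non--$R$ symmetry that allows
non--singular Yukawa matrices cannot forbid the $\mu$ term, whatever the matter
charges are.}

The earlier statements of this kind \cite{Hall:2002up,Lee:2011dy,Chen:2012jg}
rely on unified matter charges, and the conventional conditions do not suffice
without them. For instance, the $\Z2$ under which only $H_d$, $\Db$ and $\Eb$
are odd allows the Yukawa couplings and forbids $\mu$. It has
$C_3=C_2=C_Y=1\bmod2$, so it satisfies \eqref{eq:Old} but not
\eqref{eq:Universality}. For a continuous anomalous \U1, the link between
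Yukawa determinants, universality and the charge of $H_u\,H_d$ is familiar from
\cite{Binetruy:1994ru,Nir:1995bu}. Equation~\eqref{eq:NoSU5} is its discrete
counterpart, of which \eqref{eq:Old} only yields the sixfold multiple.

Note that (A3) is really needed for \eqref{eq:Main}. The $\Z8^R$ symmetry with
$q_\theta=1$ and family--independent charges
$(q_Q,q_{\Ub},q_{\Db},q_L,q_{\Eb},\qhu,\qhd)=(0,1,3,0,3,1,7)$ allows the Yukawa
couplings and has $C_3=C_2=6$ and $C_Y=0$ modulo 8.

If we impose (A3) together with the Yukawa couplings, then \eqref{eq:Main} and
\eqref{eq:C3Yukawa} give $C_3=\qW\bmod M$. Every element that forbids $\mu$
therefore has $C_3=M/2\bmod M$, and \emph{a GS axion is unavoidable.} The
apparent exception $\Z6^R$ \cite{Lee:2011dy,Evans:2011mf} has $C_3=C_2=0$ but
$C_Y=2$ modulo 6.

\subsection{Fractional electric charges}
\label{sec:Fractional}

We now keep (A2) and (A3) but replace $G$ by its $p$--fold cover,
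\begin{equation}
 G_p~=~\bigl\{(g_3,g_2,z)\in\U3\times\U2\times\U1~:~
 \det g_2=(\det g_3)^{-1}=z^p\bigr\}\;.
\end{equation}
The representation $z$ is a color and weak singlet of electric charge $1/p$. We
have $G_1=G$, while $G_6$ is the direct product $\SU3\times\SU2\times\U1$.

In a $G_p$ bundle, $c_1(V_2)$ is $p$ times an integral class. The intersection
form of a spin four--manifold is even, so $n_Y$ is a multiple of $p^2$. The
value $(n_3,n_2,n_Y)=(0,0,p^2)$ is attained by multiplying the fluxes in
\eqref{eq:Background} by $p$, and ordinary instantons remain available. The
phase \eqref{eq:A} can therefore be cancelled if and only if $C_3=C_2$ and
$p^2\,C_Y=0$ modulo $M$. By \eqref{eq:CsSU5} this means
\begin{equation}\label{eq:Cover}
 \qhu+\qhd~=~4q_\theta\mod M\qquad\text{and}\qquad
 4\,p^2\,q_\theta~=~0\mod M\;.
\end{equation}

\begin{table}[ht]
\centering
$\begin{array}{cccccccl}
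 M & q_{\ten} & q_{\fb} & \qhu & \qhd & C_Y\bmod M & \text{allowed for }G
 & \text{allowed for }G_p\text{ if}\\ \hline
 4 & 1 & 1 & 0 & 0 & 0 & \text{yes} & p\text{ arbitrary}\\
 6 & 5 & 3 & 4 & 0 & 2 & \text{no} & 3\text{ divides }p\\
 8 & 1 & 5 & 0 & 4 & 4 & \text{no} & 2\text{ divides }p\\
 12 & 5 & 9 & 4 & 0 & 8 & \text{no} & 3\text{ divides }p\\
 24 & 5 & 9 & 16 & 12 & 20 & \text{no} & 6\text{ divides }p
\end{array}$
\caption{The five symmetries of \cite[Table~2.1]{Lee:2011dy}, all with
$q_\theta=1$, and the global forms of the gauge group for which their mixed
anomalies are universal.}
\label{tab:Five}
\end{table}

Table~\ref{tab:Five} applies this to the five standard symmetries. For example,
$\Z{24}^R$ requires a gauge group that admits color singlets of charge $1/6$.
If one accepts the conjecture that all allowed charges occur in quantum gravity
\cite{Banks:2010zn}, such states must exist, although they may be very heavy.

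\subsection{Discussion}
\label{sec:Discussion}

The argument uses only the low--energy spectrum, the axion couplings and the
set of admissible gauge bundles. It does not depend on how \SU5 is broken. This
matters because spontaneous breaking of a four--dimensional GUT with finitely
many fields cannot give the exact MSSM together with an unbroken $R$ symmetry
\cite{Fallbacher:2011xg,Chen:2026}. Higher--dimensional models escape that
theorem, but they are subject to \eqref{eq:Main} whenever they satisfy
(A1)--(A3).

Neither (A1) nor (A2) holds in every ultraviolet completion. Heterotic
compactifications with Wilson lines contain fractionally charged states
\cite{Wen:1985qj}, and for them the relevant statement is \eqref{eq:Cover}.
Axions with non--universal couplings can cancel $C_Y$, but their scalar
partners then contribute non--universally to the gauge couplings
\cite{Chen:2012jg,Chen:2014gua}.

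\section{Classification and models}
\label{sec:Classification}

In this section we determine all finite symmetries which satisfy (A1)--(A3) and
\begin{enumerate}
 \item act by family--independent phases;
 \item allow the couplings $\ten\,\ten\,H_u$ and $\ten\,\fb\,H_d$;
 \item forbid the $\mu$ term.
\end{enumerate}
We do not require the group to be cyclic, and we put no bound on its order.

\subsection{General solution}

Write $v=q_{\ten}$. The up--type Yukawa coupling fixes $\qhu$,
Equation~\eqref{eq:Main} then fixes $\qhd$, and the down--type coupling fixes
$q_{\fb}$. Using $2\qW=0\bmod M$, we get
\begin{equation}\label{eq:Solution}
 q_{\fb}~=~-3v\;,\qquad \qhu~=~\qW-2v\;,\qquad \qhd~=~\qW+2v\mod M\;.
\end{equation}
Conversely, these charges solve \eqref{eq:Universality} for every $v$ as long
as $4q_\theta=0\bmod M$. The operator $\ten\,\ten\,\ten\,\fb$ is neutral, and
is therefore forbidden along with the $\mu$ term. When we include right--handed
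neutrinos we take, following \cite{Chen:2012jg}, $L\,H_u\,\bar\nu$ to be
neutral,
\begin{equation}\label{eq:qnu}
 q_{\bar\nu}~=~\qW+5v\mod M\;.
\end{equation}

The coefficients of $v$ are the charges $Q_\chi=5\,(B-L)-4\,Y$ of the \U1 in
$\SU5\times\U1_\chi\subset\SO{10}$. (The mixing of discrete $R$ symmetries with
this \U1 was noted in \cite{Kurosawa:2001iq,Lee:2011dy}.) Consider a gauge
invariant monomial $\mathcal{O}$ with a total of $r$ factors of $H_u$, $H_d$
and $\bar\nu$. It has $Y=0$ and integer $B-L$, and hence transforms as
\begin{equation}\label{eq:Operator}
 \mathcal{O}~\to~w^{\,r}\,\zeta^{\,B-L}\,\mathcal{O}\;,\qquad
 w~=~\e^{2\pi\I\,\qW/M}~=~\pm1\;,\qquad \zeta~=~\e^{2\pi\I\,5v/M}\;.
\end{equation}
If $(w,\zeta)=(1,1)$, then $2q_\theta=5v=0\bmod M$. Such a transformation is an
element of the center of \SU5, possibly multiplied by $(-1)^F$, and forbids
nothing. We therefore identify $\Gamma$ with its image in $\Z2\times\U1$ under
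$\gamma\mapsto(w,\zeta)$.

The elements with $w=1$ form a finite subgroup of \U1, i.e.\ a $\Z{N}$. This is
the subgroup that $\langle\W\rangle$ leaves unbroken. Since $\mu$ is forbidden,
there is exactly one further coset, $(-1,\zeta_0)\,\Z{N}$. The square of
$(-1,\zeta_0)$ lies in $\Z{N}$, so $\varepsilon=\zeta_0^N$ equals $\pm1$, and
this sign determines the coset. Hence \emph{the solutions are precisely the
groups}
\begin{equation}\label{eq:Groups}
 \Gamma_N^+~=~\bigl\{(w,\zeta):\zeta^N=1\bigr\}\;,\qquad
 \Gamma_N^-~=~\bigl\{(w,\zeta):\zeta^N=w\bigr\}\;,\qquad N\ge1\;.
\end{equation}
All of them occur, because $w$ and $v/M$ can be chosen freely. They have order
$2N$, and are cyclic except for $\Gamma_N^+$ with even $N$.

Equation~\eqref{eq:Operator} gives the selection rules of
$\Gamma_N^\varepsilon$ for all monomials at once.
\begin{itemize}
\item If $N$ does not divide $B-L$, the monomial is forbidden by the residual
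 $\Z{N}$, and is not induced by $\langle\W\rangle$.
\item If $B-L=j\,N$ and $(-1)^r\varepsilon^j=-1$, it is allowed in $\W$.
\item If $B-L=j\,N$ and $(-1)^r\varepsilon^j=+1$, it is neutral. Like
 $H_u\,H_d$ in \eqref{eq:GM}, it can then appear in $\W$ with a coefficient
 proportional to $m_{3/2}$.
\end{itemize}
Both $N$ and $\varepsilon$ can be read off from the rules for the powers of
$\bar\nu$ or of $L\,H_u$, so the groups \eqref{eq:Groups} are pairwise
inequivalent.

\subsection{Models with Majorana neutrinos}

The Weinberg operator $(L\,H_u)^2$ has $r=2$ and $B-L=-2$. It is allowed if and
only if $N$ divides 2 and $\varepsilon^{2/N}=-1$, which leaves only
$\Gamma_2^-$. This group is generated by $(w,\zeta)=(-1,\I)$, which is realized
by
\begin{equation}
 M~=~4\;,\qquad q_\theta~=~q_{\ten}~=~q_{\fb}~=~1\;,\qquad\qhu~=~\qhd~=~0\;.
\end{equation}
It is the $\Z4^R$ of \cite{Kurosawa:2001iq,Babu:2002tx,Lee:2010gv}. Thus
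\emph{$\Z4^R$ is the only solution that allows the Weinberg operator.} The
earlier uniqueness proofs assume \SO{10} relations
\cite{Lee:2010gv,Lee:2011dy} or a neutral Higgs bilinear \cite{Chen:2012jg}.
Here both properties are part of the conclusion, and so is matter parity.

\subsection{Models with Dirac neutrinos}

For all solutions, \eqref{eq:qnu} permits a neutrino Yukawa coupling of order
$m_{3/2}/M_\mathrm{P}$, as in \cite{Chen:2012jg}. The groups $\Gamma_1^\pm$ and
$\Gamma_2^+$ also permit a mass term $\bar\nu\,\bar\nu$ of order $m_{3/2}$. For
$N\ge3$, the residual $\Z{N}$ forbids every operator with $|B-L|=1$ or $2$.
This includes the renormalizable $R$ parity violating couplings, all Majorana
neutrino masses, and all operators for neutrinoless double $\beta$ decay. Hence
\emph{the symmetries that keep neutrinos exactly Dirac after $\W$ acquires its
VEV are the $\Gamma_N^\pm$ with $N\ge3$.}

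\begin{table}[ht]
\centering
$\begin{array}{c|ccccccccccccccc}
 M & 4 & 4 & 8 & 12 & 12 & 12 & 16 & 24 & 28 & 28 & 28 & 32 & 36 & 36 & 36\\
 q_{\ten} & 0 & 2 & 1 & 1 & 2 & 4 & 1 & 1 & 1 & 2 & 4 & 1 & 1 & 2 & 4\\ \hline
 N & 1 & 1 & 4 & 6 & 3 & 3 & 8 & 12 & 14 & 7 & 7 & 16 & 18 & 9 & 9\\
 \varepsilon & + & - & - & - & - & + & - & - & - & - & + & - & - & - & +
\end{array}$
\caption{The examples of \cite[Table~1]{Chen:2012jg}, all with $q_\theta=M/4$,
as members of the series \eqref{eq:Groups}.}
\label{tab:Dirac}
\end{table}

Table~\ref{tab:Dirac} locates the known examples in the classification. The two
$\Z4^R\times\Z4$ models of \cite{Chen:2012jg} are both $\Gamma_4^+$, which
explains why their Hilbert bases were found to coincide. Values of $N$
divisible by 5 are absent from the table because, by \eqref{eq:Operator}, a
single generator then needs an order $M$ divisible by 100.

\subsection{No further anomalies}

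Since one overlooked background has removed four symmetries, one may wonder
whether others remove the rest. Discrete gauge symmetries are indeed subject to
constraints beyond the linear ones \cite{Hsieh:2018ifc,Garcia:2018ajm}. The
general criterion is that of Dai and Freed \cite{Dai:1994kq,Witten:2019bou}. It
covers backgrounds with non--trivial $\Gamma$ bundles, and includes the cubic
and gravitational anomalies.

We apply it in appendix~\ref{app:DaiFreed} to the MSSM with three right--handed
neutrinos, the gravitino and any number of neutral singlet superfields. One of
the singlets contains an axion $a\sim a+2\pi$, with $\e^{\I a}\to w\,\e^{\I a}$.
We show that \emph{for every $\Gamma_N^\pm$ the Dai--Freed anomaly is cancelled
by a GS term which obeys (A2).} For $\Z4^R$ the right--handed neutrinos may be
omitted. With this field content, our conditions are therefore sufficient as
well as necessary. The statement refers to smooth axion configurations, and a
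hidden gauge sector has to be checked separately.

\section{Summary}

We have derived the anomaly constraints on discrete symmetries of the MSSM for
the gauge group $\mathrm{S}(\U3\times\U2)\subset\SU5$. This group has
backgrounds with fermion zero modes but vanishing \SU5 instanton number, in
which a universal GS axion cannot cancel any phase. They give the condition
$C_Y=0\bmod M$, where previously only $6\,C_Y=0\bmod M$ was imposed.

For any finite group that commutes with \SU5 on matter, it follows that $\W$
transforms at most by a sign and that $H_u\,H_d$ is invariant. A symmetry that
forbids the $\mu$ term thus automatically permits $\mu\sim m_{3/2}$. If the
\SU5 relations are replaced by non--singular Yukawa couplings, one still needs
an $R$ symmetry to forbid $\mu$. The symmetries $\Z6^R$, $\Z8^R$, $\Z{12}^R$
and $\Z{24}^R$ of the standard list require a gauge group admitting fractional
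charges, additional light split multiplets, or non--universal axion couplings.

The family--independent solutions form two infinite series $\Gamma_N^\pm$, and
none of them is removed by Dai--Freed anomalies. The Weinberg operator selects
$\Gamma_2^-=\Z4^R$, while Dirac neutrinos correspond to $N\ge3$.

\appendix

\section{Dirac indices in $\boldsymbol{\mathrm{S}(\U3\times\U2)}$ backgrounds}
\label{app:Indices}

On a closed spin four--manifold of signature $\sigma$, the Dirac operator
twisted by a bundle $E$ has the Atiyah--Singer index
\begin{equation}
 \mathrm{ind}\,E~=~\int\ch_2(E)+\ngr\,\dim E\;,\qquad\ngr~=~-\frac{\sigma}{8}\;.
\end{equation}
By Rokhlin's theorem $\ngr$ is even. The class $\ch_2(E)$ is half the sum of
the squared Chern roots of $E$, and is the same for $E$ and $E^*$.

Let $y_1,y_2,y_3$ be the Chern roots of $V_3$, and $y_4,y_5$ those of $V_2$.
Set $c=y_4+y_5=-(y_1+y_2+y_3)$. With the integrals understood, \eqref{eq:ns}
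reads
\begin{equation}
 2n_3~=~y_1^2+y_2^2+y_3^2\;,\qquad 2n_2~=~y_4^2+y_5^2\;,\qquad 2n_Y~=~c^2\;.
\end{equation}
Up to multiples of $\ngr$, the numbers $n_3$, $n_2$ and $n_Y$ are the indices
of $V_3$, $V_2$ and $\Lambda^2V_2$. In particular, they are integers. The
remaining entries of Table~\ref{tab:Indices} are
\begin{subequations}
\begin{align}
 Q:&\quad \tfrac12\sum_{i\le3<j}(y_i+y_j)^2~=~2n_3+3n_2-c^2
   ~=~2n_3+3n_2-2n_Y\;,\\
 \Ub:&\quad \tfrac12\sum_{i<j\le3}(y_i+y_j)^2~=~n_3+\tfrac12c^2~=~n_3+n_Y\;,\\
 \text{gluinos}:&\quad \sum_{i<j\le3}(y_i-y_j)^2~=~6n_3-c^2~=~6n_3-2n_Y\;,\\
 \text{winos}:&\quad (y_4-y_5)^2~=~4n_2-c^2~=~4n_2-2n_Y\;.
\end{align}
\end{subequations}
As a check, $n_Y$ cancels within complete \SU5 multiplets. The $\fb$ gives
$n_3+n_2$ and the $\ten$ gives $3\,(n_3+n_2)$. Each of $V_3\otimes V_2^*$ and
its conjugate gives $2n_3+3n_2+2n_Y$, so that the $\boldsymbol{24}$ gives
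$10\,(n_3+n_2)$.

\section{Green--Schwarz cancellation of the Dai--Freed anomaly}
\label{app:DaiFreed}

We first specify the GS term and the criterion in \ref{app:Criterion}. In
\ref{app:Deformation} we use the axion to deform an arbitrary background into
one without $R$ holonomy, and in \ref{app:Endpoint} we evaluate the anomaly
there.

\subsection{The criterion}
\label{app:Criterion}

By \eqref{eq:Solution} and \eqref{eq:qnu}, each fermion $f$ has a charge
$k_f\,q_\theta+Q_\chi\,v$ with $k_f=\pm1$. The quarks, the leptons in $\ten$
and $\fb$, and the fermions of neutral singlet superfields have $k_f=-1$. The
Higgsinos, the gauginos, the gravitino and $\bar\nu$ have $k_f=+1$. We also
allow $k_{\bar\nu}=-1$, i.e.\ $q_{\bar\nu}=5v$. For $\Gamma_2^-$ this choice
gives the $\bar\nu$ invariant Majorana masses, so it also covers $\Z4^R$
without right--handed neutrinos.

Let $E_f$ be the bundle associated with the $G\times\U1_\chi$ representation of
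$f$. For the gravitino, including its ghosts, $E_f$ is the complexified
four--dimensional tangent bundle minus a trivial line, with index $-21\,\ngr$
\cite{AlvarezGaume:1983ig}. On a five--manifold $Y$ this becomes
$T_{\mathbb{C}}Y-2$. Denote by $I_f$ the four--form part of
$\widehat{A}\,\ch(E_f)$, and by $\hat n_3$, $\hat n_2$, $\hat n_Y$ and
$\hat n_\mathrm{grav}$ the densities of the corresponding integers. Since
$\Gamma$ is finite, its bundles are flat and do not contribute to these forms.
Table~\ref{tab:Indices} gives
\begin{align}
 \sum_f k_f\,I_f
 &~=~-12\,(\hat n_3+\hat n_2)+2\hat n_2+(6\hat n_3+4\hat n_2-4\hat n_Y)
   +\kappa\,\hat n_\mathrm{grav}\nonumber\\
 &~=~-6\,(\hat n_3+\hat n_2)-4\hat n_Y+\kappa\,\hat n_\mathrm{grav}\;.
 \label{eq:Density}
\end{align}
The first three terms in the first line come from matter, Higgsinos and
gauginos. The integer $\kappa$ depends on the singlet content, and its value
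will not matter. We choose the GS term
\begin{equation}\label{eq:Omega}
 \exp\Bigl(\I\int a\,\Omega\Bigr)\;,\qquad
 \Omega~=~\hat n_3+\hat n_2+\frac{\kappa}{2}\,\hat n_\mathrm{grav}\;.
\end{equation}
It obeys (A2). Because $\ngr$ is even, $\Omega$ has integer periods on spin
four--manifolds, as the periodicity of $a$ requires.

The theory is free of local and global anomalies if the inflow phase
\begin{equation}\label{eq:Z}
 \mathcal{Z}(Y)~=~\exp\Bigl(2\pi\I\sum_f\xi_f\Bigr)\,
 \exp\Bigl(\I\int_Y\D a\wedge\Omega\Bigr)
\end{equation}
equals one on every closed five--manifold $Y$ equipped with the background
fields \cite{Dai:1994kq,Witten:2019bou,Garcia:2018ajm}. Here
$\xi_f=(\eta_f+\dim\ker\mathcal{D}_f)/2$ is the reduced $\eta$ invariant of the
Dirac operator $\mathcal{D}_f$ on $Y$. Both factors will turn out to be $\pm1$,
so the sign conventions in the exponents are immaterial.

We allow the structure group to be any quotient of
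$\mathrm{Spin}\times G\times\Gamma$ by elements that act trivially on all
fields. A background then provides the following data. The bino is a section of
a $\mathrm{spin}^c$ spinor bundle $\mathcal{S}$, whose determinant line
$\omega$ is flat with holonomy $w$. The fermion $f$ is a section of
$\mathcal{S}\otimes\omega^{(k_f-1)/2}\otimes E_f$. The homomorphism
$G\times\U1_\chi\to\Spin{10}$ defines a \Spin{10} bundle. Finally, $\e^{\I a}$
is a unit section of $\omega$.

\subsection{Removing the $\boldsymbol{R}$ holonomy}
\label{app:Deformation}

The section $\e^{\I a}$ trivializes $\omega$. In this trivialization the flat
connection is $\pm\D a$. Replace it by $\pm(1-s)\,\D a$ with $0\le s\le1$,
keeping the metric and the $E_f$ fixed. At $s=1$ the line $\omega$ has the
trivial connection, and $\mathcal{S}$ is the spinor bundle of an ordinary spin
structure on $Y$.

On $Y\times[0,1]$ the index density of $f$ is
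$\widehat{A}\,\ch(E_f)\,\e^{k_f\,c_1(\omega)/2}$, with
$c_1(\omega)=\mp\D s\wedge\D a/2\pi$. This two--form squares to zero, and all
other curvatures are pulled back from $Y$. Only the term linear in
$c_1(\omega)$ therefore contributes in degree six, and the
Atiyah--Patodi--Singer (APS) theorem \cite{Atiyah:1975jf} gives
\begin{equation}\label{eq:APS}
 \sum_f\xi_f\Big|_{s=0}-\sum_f\xi_f\Big|_{s=1}
 ~=~\pm\frac{1}{4\pi}\int_Y\D a\wedge\sum_f k_f\,I_f\mod1\;.
\end{equation}

Since $w^2=1$, the field $\e^{2\I a}$ is an ordinary map from $Y$ to the
circle. The preimage $\Sigma$ of a regular value is a closed four--manifold
with trivial normal bundle, and is therefore spin. Every closed four--form $I$
satisfies $\int_Y\D a\wedge I=\pi\int_\Sigma I$. On $\Sigma$ the numbers $n_3$,
$n_2$ and $n_Y$ are integers, because they differ from the indices of
$E_{\Db}$, $E_L$ and $E_{\Eb}$ by multiples of $\ngr$. By \eqref{eq:Density},
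the right--hand side of \eqref{eq:APS} is thus
\begin{equation}
 \pm\Bigl[-\frac32\,(n_3+n_2)-n_Y+\frac{\kappa}{4}\,\ngr\Bigr]
 ~=~\frac12\int_\Sigma\Omega\mod1\;.
\end{equation}
It contributes the sign $\exp(\I\pi\int_\Sigma\Omega)$ to \eqref{eq:Z}. The GS
factor is the same sign, and the two cancel. We are left with
\begin{equation}\label{eq:Z1}
 \mathcal{Z}(Y)~=~\exp\Bigl(2\pi\I\sum_f\xi_f\Big|_{s=1}\Bigr)\;.
\end{equation}

\subsection{The remaining phase}
\label{app:Endpoint}

At $s=1$ all fermions are ordinary spinors twisted by the $E_f$. They fall into
two sets.

The quarks and leptons, including $\bar\nu$, form three $\boldsymbol{16}$--plets
of \Spin{10}. The bordism group $\Omega_5^\mathrm{Spin}(B\Spin{10})$ vanishes
\cite{Garcia:2018ajm}, i.e.\ $Y$ with its \Spin{10} bundle bounds a spin
six--manifold over which the bundle extends. The six--form index density of the
$\boldsymbol{16}$ is zero, as \Spin{10} has no invariant polynomial of degree
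one or three. By the APS theorem, $\xi_{\boldsymbol{16}}$ is an integer.

Every other bundle is the complexification of a real one. This is clear for the
gauginos, the singlets and the gravitino, and it holds for the two Higgsinos
together because $E_{H_d}=E_{H_u}^*$. Spinors of
$\Spin5\cong\mathrm{USp}(4)$ carry an antilinear map $J$ with $J^2=-1$ which
commutes with the Hermitian gamma matrices. For a real twisting bundle, $J$
therefore anticommutes with $\mathcal{D}=\I\,\gamma^m\nabla_m$. The spectrum is
then symmetric, so $\eta=0$. The kernel is preserved by $J$, so its dimension
is even. Again $\xi$ is an integer.

Hence \eqref{eq:Z1} gives $\mathcal{Z}(Y)=1$ for all $Y$, as claimed.

\end{document}
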